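\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{problem}{Problem}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Pseudocompact Spaces $X$ with no Complemented Copy of $c_0$ in $C_p(X\times X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Cembranos--Freniche theorem, the Banach space $C(K\times L)$ contains a complemented copy of $c_0$ whenever $K$ and $L$ are infinite compact spaces. K\k{a}kol, Marciszewski, Sobota and Zdomskyy proved the analogue for the pointwise topology and every pseudocompact product of two infinite spaces. Under an additional set-theoretic assumption they also showed that pseudocompactness of the factors is not enough, and they left open whether the assumption can be removed. We remove it. In ZFC there is an infinite pseudocompact space $X$ such that $C_p(X^n)$ contains no complemented copy of $(c_0)_p$ for any $n\in\N$. There is also a separable example, for which the conclusion holds for the spaces of bounded continuous functions as well. Moreover, every graph with at most continuum many vertices is realized by a family of pseudocompact spaces, in the sense that $C_p$ of a finite product contains a complemented copy of $(c_0)_p$ exactly when two of the factors are adjacent.
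\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 54C35, 46E10; Secondary 54B10, 54D30, 46B45.

\medskip
\noindent\textbf{Key words and phrases.}
$C_p$-space, Cembranos--Freniche theorem, pseudocompact space, functionally bounded set, Josefson--Nissenzweig property, Schur property.

\section{Introduction}

Throughout, topological spaces are Tychonoff, scalars are real, $\N=\{1,2,\ldots\}$, and $\cc$ is the cardinality of the continuum. For a space $Z$ we write $C_p(Z)$ for the space of continuous functions on $Z$ with the pointwise topology, $C_b(Z)$ for the Banach space of bounded continuous functions, and $C_p^*(Z)$ for $C_b(Z)$ with the pointwise topology. A linear subspace $E$ of $\R^{\N}$, taken with the product topology, is denoted by $E_p$. A set $B\subseteq Z$ is \emph{functionally bounded} if $f(B)$ is bounded for each $f\in C(Z)$.

The continuous linear functionals on $C_p(Z)$, and likewise on $C_p^*(Z)$, are the finitely supported measures on $Z$. The norm of such a measure $\mu$ as a functional on $C_b(Z)$ is $\|\mu\|=\sum_{z}|\mu(\{z\})|$. A \emph{JN-sequence} on $Z$ is a sequence $(\mu_m)$ of finitely supported measures of norm one such that $\mu_m(f)\to0$ for all $f\in C(Z)$. If one exists, $C_p(Z)$ is said to have the \emph{Josefson--Nissenzweig property}. By a theorem of Banakh, K\k{a}kol and \'Sliwa \cite[Theorem 1]{BKS}, this happens if and only if $C_p(Z)$ contains a complemented copy of $(c_0)_p$. Note that a continuous injection $Z\to Z'$ carries JN-sequences on $Z$ to JN-sequences on $Z'$.

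The theorem of Cembranos \cite{Cembranos} and Freniche \cite{Freniche} implies that $c_0$ is complemented in $C(K\times L)$ for all infinite compact spaces $K$ and $L$. Its pointwise version is due to K\k{a}kol, Marciszewski, Sobota and Zdomskyy \cite{KMSZ}: \emph{if $X$ and $Y$ are infinite and $X\times Y$ is pseudocompact, then $C_p(X\times Y)$ contains a complemented copy of $(c_0)_p$.} Since pseudocompactness is not productive, one wants to know whether it suffices to assume it of the factors. The same paper shows that consistently it does not. Under the Continuum Hypothesis, and also under a weaker assumption, there is an infinite pseudocompact $X\subseteq\beta\N$ for which $C_p(X\times X)$ has no complemented copy of $(c_0)_p$. The following question was left open.

\begin{problem}[cf.\ \cite{KMSZ}]\label{prob:open}
Can one prove in ZFC that there is an infinite pseudocompact space $X$ such that $C_p(X\times X)$ contains no complemented copy of $(c_0)_p$?
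\end{problem}

Complemented copies of $(c_0)_p$ and quotients of $C_p$-spaces have been studied further in, for example, \cite{BargetzKS, MS, KS, SilberSobota, KaniaKakol}. As far as we know, the consistent example of \cite{KMSZ} has remained the best result on Problem~\ref{prob:open}. We answer the problem affirmatively, for all finite powers at once. All results below are theorems of ZFC.

\begin{theorem}\label{thm:main}
There is a zero-dimensional pseudocompact space $X$ of cardinality $\cc$ such that, for every $n\in\N$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C_p(X^n)$ contains no complemented copy of $(c_0)_p$;
\item every continuous linear operator $C_p(X^n)\to(\ell_\infty)_p$ has $\sigma$-compact range.
\end{enumerate}
\end{theorem}

Infinite powers cannot be included, because $X^{\N}$ contains a non-trivial convergent sequence and hence carries a JN-sequence.

As in \cite{KS}, a linear subspace $E\subseteq c_0$ is a \emph{symmetric sequence ideal} if it contains each $y\in c_0$ whose decreasing rearrangement is dominated by that of a member of $E$.

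\begin{corollary}\label{cor:ideals}
Let $X$ be the space of Theorem~\ref{thm:main}, let $n\in\N$, and let $E\subseteq c_0$ be a non-zero symmetric sequence ideal, possibly $c_0$ itself. Then $E_p$ is not a continuous linear image of $C_p(X^n)$.
\end{corollary}

Our construction also shows that the pairs of pseudocompact spaces which satisfy the conclusion of the Cembranos--Freniche theorem can form an arbitrary pattern.

\begin{theorem}\label{thm:graph}
Let $G$ be a graph without loops on a set $V$ with $|V|\le\cc$. There are infinite pseudocompact spaces $X_v$, $v\in V$, such that for all $v_1,\ldots,v_n\in V$, with repetitions allowed, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C_p(X_{v_1}\times\cdots\times X_{v_n})$ contains a complemented copy of $(c_0)_p$;
\item two of the vertices $v_1,\ldots,v_n$ are adjacent in $G$.
\end{enumerate}
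\end{theorem}

The consistent example of \cite{KMSZ} is separable, while our space $X$ is not. Adding countably many points to $X$ repairs this. For the enlarged space we prove a stronger statement, which involves only bounded functions and also gives a second proof of Theorem~\ref{thm:main}(i).

\begin{theorem}\label{thm:separable}
There is a separable zero-dimensional pseudocompact space $Y\supseteq X$ of cardinality $\cc$ with the following property. If $n\in\N$ and $(\mu_m)$ is a sequence of finitely supported measures on $Y^n$ with $\mu_m(f)\to0$ for all $f\in C_b(Y^n)$, then $\|\mu_m\|\to0$. Consequently, $(c_0)_p$ is a continuous linear image of neither $C_p(Y^n)$ nor $C_p^*(Y^n)$.
\end{theorem}

The analytic part of the proof of Theorem~\ref{thm:main} follows the method by which K\k{a}kol and \'Sliwa \cite{KS} studied surjections onto symmetric sequence ideals. A pointwise bounded sequence of measures lives on a countable functionally bounded set $S$, so one can work in $\ell_1(S)$ and use the Schur property. (Boundedness of supports goes back to Arhangel'skii \cite{Arh}, and Schur's theorem was applied to JN-sequences in \cite{BKS}.) This step is isolated in Theorem~\ref{thm:abstract}. It reduces Problem~\ref{prob:open} to finding a pseudocompact space whose powers have very few functionally bounded sets.

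The topological part uses two classical devices. One is the recursive choice of ultrafilters, used by Nov\'ak \cite{Novak} and Comfort \cite{Comfort} to control products of subspaces of $\beta\N$. The other is Shakhmatov's way \cite{Shakhmatov} of building a subspace of a product which projects onto all countable faces and has prescribed coordinates on countable sets. Shakhmatov's own space is of no use here, since it is dense in a cube and all its powers are pseudocompact. The new point is the choice of factors. We use $\cc$ different subspaces of $\beta\N$ whose product is pseudocompact, although none of them has a pseudocompact square. Each ultrafilter then has to meet requirements in only countably many coordinates, and this is why no additional axiom is needed.

We now define these factors. Partition $\N$ into consecutive intervals $I_1,I_2,\ldots$ with $|I_k|=k$. Let $b:\N\to\N$ take the value $k$ on $I_k$, and put
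\[
 H=\{(i,j)\in\N\times\N: i\ne j,\ b(i)=b(j)\}.
\]
A map $\N\to\N$ and its continuous extension $\beta\N\to\beta\N$ are denoted by the same letter.

\begin{definition}\label{def:test}
A \emph{test space} is a space $P$ with $\N\subseteq P\subseteq\beta\N$ such that $H$ is closed in $P\times P$. A space $X$ is \emph{flexible} if every function from a countable subset of $X$ into $\N$ extends to a continuous map from $X$ into some test space.
\end{definition}

The points of $H$ are isolated in $P\times P$, so $H$ is clopen and discrete when $P$ is a test space. We record the extension property which follows from this.

\begin{lemma}\label{lem:extension}
Let $P$ be a test space, let $j,n\in\N$, and put
\[
 Q=\bigcup_{k\in\N}(I_j\cup I_k)^n\subseteq P^n.
\]
Every bounded function $g:Q\to\R$ has an extension $f\in C_b(P^n)$ with $\|f\|_\infty=\|g\|_\infty$.
\end{lemma}

\begin{proof}
Let $Q_1$ consist of those points of $Q$ whose coordinates take at most one value outside $I_j$, and let $Q_2=Q\setminus Q_1$.

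Put $O_i=\{i\}$ for $i\in I_j$, and $O_*=P\setminus I_j$. The sets
\[
 O_w=O_{w_1}\times\cdots\times O_{w_n}\qquad\bigl(w\in(I_j\cup\{*\})^n\bigr)
\]
form a finite clopen partition of $P^n$. If $*$ does not occur in $w$, then $O_w$ is a single point of $Q_1$, and we let $f_1=g$ there. If $w_l=*$ for some $l$, then the $l$-th coordinate is one-to-one on $Q_1\cap O_w$. Hence there is $g_w:\N\to\R$ with $\|g_w\|_\infty\le\|g\|_\infty$ and $g(z)=g_w(z_l)$ for $z\in Q_1\cap O_w$. Extend $g_w$ continuously to $\beta\N$ and put $f_1(z)=g_w(z_l)$ on $O_w$. We obtain $f_1\in C_b(P^n)$ which agrees with $g$ on $Q_1$ and satisfies $\|f_1\|_\infty\le\|g\|_\infty$.

For $l\ne l'$, let $Q_{l,l'}$ be the set of $z\in Q$ such that $z_l$ and $z_{l'}$ are distinct and lie outside $I_j$. The map $z\mapsto(z_l,z_{l'})$ sends $Q_{l,l'}$ into $H$ with finite fibres. As $H$ is closed and discrete in $P\times P$, each point of $P^n$ has a neighbourhood containing only finitely many points of $Q_{l,l'}$. Thus $Q_2=\bigcup_{l\ne l'}Q_{l,l'}$ is closed, and it consists of isolated points of $P^n$. The function equal to $g$ on $Q_2$ and to $f_1$ elsewhere is the required extension.
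\end{proof}

\section{Theorem \ref{thm:bounded} and its proof}

We first describe the functionally bounded subsets of the powers of a flexible space.

\begin{theorem}\label{thm:bounded}
Let $X$ be a flexible space, let $n\in\N$, and let $S\subseteq X^n$ be functionally bounded.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a finite set $F\subseteq X$ such that $|\{z_1,\ldots,z_n\}\setminus F|\le1$ for every $z\in S$.
\item If $S$ is countable, then every bounded function on $S$ extends to a member of $C_b(X^n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The case $n=1$ is trivial. Let $n=2$ and suppose that no finite set $F$ works. Then we can choose recursively $(x_k,y_k)\in S$, $k\in\N$, so that the points $x_1,y_1,x_2,y_2,\ldots$ are pairwise distinct. By flexibility there are a test space $P$ and a continuous map $\pi:X\to P$ such that $\pi(x_k)$ and $\pi(y_k)$ are distinct elements of $I_{k+1}$ for every $k$. Define $h:P\times P\to\R$ by
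\[
 h(u,v)=\begin{cases} b(u)&\text{if }(u,v)\in H,\\ 0&\text{otherwise.}\end{cases}
\]
Since $H$ is clopen and discrete, $h$ is continuous. The continuous function $(x,y)\mapsto h(\pi(x),\pi(y))$ takes the value $k+1$ at $(x_k,y_k)$, so it is unbounded on $S$. This is a contradiction.

For $n>2$, the projection of $S$ to any two coordinates is functionally bounded in $X^2$. Apply the case $n=2$ to each of these projections, and let $F$ be the union of the resulting finite sets.

(ii) Take $F$ as in (i), and let $C$ be the countable set consisting of $F$ and all coordinates of points of $S$. Fix $j\ge|F|$ and an injection $\varphi:C\to\N$ with $\varphi(F)\subseteq I_j$. Extend $\varphi$ to a continuous map $\pi$ from $X$ into a test space $P$. By (i), the product map $\pi^n:X^n\to P^n$ sends $S$ injectively into the set $Q$ of Lemma~\ref{lem:extension}. Given a bounded function on $S$, transfer it to $\pi^n(S)$ and extend it by zero to $Q$. Extend the result to $P^n$ by Lemma~\ref{lem:extension}, and compose with $\pi^n$.
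\end{proof}

\section{An abstract Schur-type theorem}

We use the following result of K\k{a}kol and \'Sliwa.

\begin{lemma}[{\cite[Theorem 2.1]{KS}}]\label{lem:supports}
Let $(\mu_m)$ be a sequence of finitely supported measures on a space $Z$ such that $\sup_m|\mu_m(f)|<\infty$ for each $f\in C(Z)$. Then $\bigcup_m\supp\mu_m$ is functionally bounded in $Z$.
\end{lemma}

\begin{theorem}\label{thm:abstract}
Let $Z$ be a space in which every bounded function on a countable functionally bounded set extends to a continuous function on $Z$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item there is no JN-sequence on $Z$;
\item every continuous linear operator $T:C_p(Z)\to(\ell_\infty)_p$ has $\sigma$-compact range.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\mu_m)$ be any sequence as in Lemma~\ref{lem:supports}, and put $S=\bigcup_m\supp\mu_m$. The set $S$ is countable and functionally bounded, so the hypothesis gives
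\begin{equation}\label{eq:restriction}
 \{f|_S:f\in C(Z)\}=\ell_\infty(S).
\end{equation}
We regard each $\mu_m$ as an element of $\ell_1(S)$, with the same norm.

(i) Suppose that $(\mu_m)$ is a JN-sequence. By \eqref{eq:restriction}, it is weakly null in $\ell_1(S)$. Schur's theorem \cite[Theorem 2.3.6]{AK} gives $\|\mu_m\|\to0$, which contradicts $\|\mu_m\|=1$.

(ii) Write $Tf=(\mu_m(f))_{m\in\N}$. The $\mu_m$ are finitely supported measures satisfying the assumption of Lemma~\ref{lem:supports}. The map
\[
 A:\R^S\to\R^{\N},\qquad A(g)=(\mu_m(g))_{m\in\N},
\]
is continuous for the product topologies, and $Tf=A(f|_S)$. By \eqref{eq:restriction},
\[
 T(C(Z))=\bigcup_{r\in\N}A\bigl([-r,r]^S\bigr),
\]
and each set in this union is compact.
\end{proof}

\section{Proof of main Theorem \ref{thm:main}}

It remains to construct an infinite flexible pseudocompact space. We divide the construction into three lemmas. Put $\Lambda=\{0,1\}^{\N}$.

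\begin{lemma}\label{lem:tests}
There are test spaces $P_t$, $t\in\Lambda$, each of cardinality at most $\cc$, such that for every countable $J\subseteq\Lambda$, every sequence in $\N^J$ has a cluster point in $\prod_{t\in J}P_t$.
\end{lemma}

\begin{proof}
A sequence in $\N^J$ is the same thing as a family of functions $s_t:\N\to\N$, $t\in J$. There are $\cc$ such families with $J\subseteq\Lambda$ countable. List them as $(s_{\xi,t})_{t\in J_\xi}$, $\xi<\cc$.

Let $s:\N\to\N$. Since $b$ is finite-to-one, every infinite subset of $\N$ has an infinite subset on which either $s$ is constant or $b\circ s$ is one-to-one. By diagonalization, for each $\xi$ there are an infinite set $A_\xi\subseteq\N$ and a set $J'_\xi\subseteq J_\xi$ such that:
\begin{itemize}
\item for $t\in J'_\xi$, the function $b\circ s_{\xi,t}$ is one-to-one on a cofinite subset of $A_\xi$;
\item for $t\in J_\xi\setminus J'_\xi$, the function $s_{\xi,t}$ is constant on a cofinite subset of $A_\xi$.
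\end{itemize}
Let $A_\xi^*$ be the set of free ultrafilters containing $A_\xi$. It has cardinality $2^{\cc}$. For $t\in J'_\xi$, the map $p\mapsto b(s_{\xi,t}(p))$ is one-to-one on $A^*_\xi$, and $s_{\xi,t}(p)$ is free for each $p\in A_\xi^*$.

By recursion on $\xi<\cc$, choose $p_\xi\in A_\xi^*$ so that the points $q_{\xi,t}=s_{\xi,t}(p_\xi)$ satisfy
\begin{equation}\label{eq:fresh}
 b(q_{\xi,t})\ne b(q_{\eta,t})
 \qquad\text{whenever }\eta<\xi\text{ and }t\in J'_\xi\cap J'_\eta.
\end{equation}
Each pair $(\eta,t)$ excludes at most one ultrafilter. Hence at most $\cc$ members of $A_\xi^*$ are excluded, and the choice is possible. Put
\[
 P_t=\N\cup\{q_{\xi,t}:\xi<\cc,\ t\in J'_\xi\}.
\]
For $t\in J_\xi\setminus J'_\xi$ we have $q_{\xi,t}\in\N$. So $(q_{\xi,t})_{t\in J_\xi}$ belongs to $\prod_{t\in J_\xi}P_t$. It is the $p_\xi$-limit of the $\xi$-th sequence, and therefore a cluster point of that sequence.

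We check that $P_t$ is a test space. Let $(u,v)\in P_t\times P_t$ lie in the closure of $H$. By continuity, $b(u)=b(v)$. If this value belongs to $\N$, then $u,v\in\N$, because $b$ is finite-to-one. In that case $(u,v)$ is isolated and so belongs to $H$. Otherwise $u$ and $v$ are free, and \eqref{eq:fresh} gives $u=v=q_{\xi,t}$ for some $\xi$ with $t\in J'_\xi$. This ultrafilter contains a set $B$ on which $b$ is one-to-one, namely the image under $s_{\xi,t}$ of a cofinite subset of $A_\xi$. Then $\overline B\times\overline B$ is a neighbourhood of $(u,v)$ missing $H$, a contradiction.
\end{proof}

Fix such a family. For $J\subseteq\Lambda$ put $\Pi_J=\prod_{t\in J}P_t$, and let $\pr_J$ denote the projection onto $\Pi_J$.

\begin{lemma}\label{lem:pseudocompact}
Let $\Lambda'\subseteq\Lambda$, and let $Z\subseteq\Pi_{\Lambda'}$ satisfy $\pr_J(Z)=\Pi_J$ for every countable $J\subseteq\Lambda'$. Then $Z$ is pseudocompact.
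\end{lemma}

\begin{proof}
The set $Z$ is dense in $\Pi_{\Lambda'}$. Suppose that $f\in C(Z)$ is unbounded. Choose non-empty basic open sets $U_m\subseteq\Pi_{\Lambda'}$ with $|f|>m$ on $U_m\cap Z$, and a countable $J\subseteq\Lambda'$ such that every $U_m$ depends only on coordinates in $J$. Since $\N$ is dense in each $P_t$, we can pick $s_m\in\N^J\cap\pr_J(U_m)$. By Lemma~\ref{lem:tests} and the hypothesis, there is $x\in Z$ such that $\pr_J(x)$ is a cluster point of $(s_m)$.

Let $U$ be a basic neighbourhood of $x$. Then $s_m\in\pr_J(U)$ for infinitely many $m$. For these $m$ the open set $U\cap U_m$ is non-empty, so it meets $Z$. Thus $f$ is unbounded on every neighbourhood of $x$, which is impossible.
\end{proof}

The next lemma is stated in the form needed for all three theorems. For Theorem~\ref{thm:main} alone, the set $D$ and the partition of $\Lambda$ may be ignored.

Fix a partition of $\Lambda$ into sets $\Lambda_\gamma$, $\gamma<\cc$, of cardinality $\cc$, and fix a free ultrafilter $\mathcal U$ on $\N$. Let $D_r$ be the finite set of all functions $\{0,1\}^r\to\{1,\ldots,r\}$, let $D=\bigcup_{r\in\N}D_r$, and let $\Omega$ be the disjoint union of $\cc$ and $D$. Call a set $C\subseteq\Omega$ \emph{small} if it is countable and
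\[
 \{r\in\N:C\cap D_r\ne\emptyset\}\notin\mathcal U.
\]
Finite sets, countable subsets of $\cc$, and finite unions of small sets are small.

\begin{lemma}\label{lem:points}
There are pairwise distinct points $x_a\in\Pi_\Lambda$, $a\in\Omega$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the set $\{x_\alpha:\alpha<\cc\}$ projects onto $\Pi_J$ for every countable $J\subseteq\Lambda$;
\item for every $\gamma<\cc$, every small set $C$ and every $\varphi:C\to\N$, there is $t\in\Lambda_\gamma$ with $x_a(t)=\varphi(a)$ for all $a\in C$;
\item the set $\{x_d:d\in D\}$ is dense in $\Pi_\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\cc$ pairs $(J,z)$ with $J\subseteq\Lambda$ countable and $z\in\Pi_J$. List them as $(K_\alpha,z_\alpha)$, $\alpha<\cc$, and put $K_d=\emptyset$ for $d\in D$. There are also $\cc$ triples $(\gamma,C,\varphi)$ as in (b). List them as $(\gamma_\xi,C_\xi,\varphi_\xi)$, $\xi<\cc$. Choose recursively pairwise distinct points
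\begin{equation}\label{eq:coordinates}
 t_\xi\in\Lambda_{\gamma_\xi}\setminus\bigcup_{a\in C_\xi}K_a\qquad(\xi<\cc).
\end{equation}
This is possible because fewer than $\cc$ points are excluded at each step. Define
\[
 x_a(t)=
 \begin{cases}
 \varphi_\xi(a)&\text{if }t=t_\xi\text{ and }a\in C_\xi,\\
 z_a(t)&\text{if }a<\cc\text{ and }t\in K_a,\\
 a(t|_r)&\text{if }a\in D_r\text{ and the first case does not apply},\\
 1&\text{in all remaining cases},
 \end{cases}
\]
where $t|_r$ is the sequence of the first $r$ terms of $t$. By \eqref{eq:coordinates}, the first two cases exclude each other. They give (b) and (a), respectively. Applying (b) to two-point sets shows that the points $x_a$ are pairwise distinct.

To prove (c), note that every non-empty open subset of $\Pi_\Lambda$ contains a set of the form
\[
 U=\{x:x(t^1)=i_1,\ldots,x(t^k)=i_k\}
\]
with distinct $t^1,\ldots,t^k\in\Lambda$ and with $i_1,\ldots,i_k\in\N$. Let $C$ be the union of the finitely many sets $C_\xi$ for which $t_\xi\in\{t^1,\ldots,t^k\}$. Since $C$ is small, $C\cap D_r=\emptyset$ for infinitely many $r$. Take such an $r$ so large that $r\ge\max_l i_l$ and the sequences $t^l|_r$ are pairwise distinct. There is $d\in D_r$ with $d(t^l|_r)=i_l$ for all $l$, and then $x_d\in U$.
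\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
\[
 X=\{x_\alpha:\alpha<\cc\}\subseteq\Pi_\Lambda.
\]
This space is zero-dimensional and has cardinality $\cc$. It is pseudocompact by Lemmas~\ref{lem:points}(a) and~\ref{lem:pseudocompact}. By Lemma~\ref{lem:points}(b), every function from a countable subset of $X$ into $\N$ is the restriction of a coordinate map $X\to P_t$. Hence $X$ is flexible.

By Theorem~\ref{thm:bounded}(ii), each power $X^n$ satisfies the hypothesis of Theorem~\ref{thm:abstract}. This gives assertion (ii), and it shows that there is no JN-sequence on $X^n$. Assertion (i) now follows from \cite[Theorem 1]{BKS}.
\end{proof}

\section{Proofs of Theorems \ref{thm:graph}, \ref{thm:separable} and the corollary}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Let $\mathcal W$ be the family of non-empty finite subsets of $V$ containing no two adjacent vertices. Choose an injection $\gamma:\mathcal W\to\cc$. For $v\in V$ put
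\[
 \Lambda(v)=\bigcup\{\Lambda_{\gamma(W)}:v\in W\in\mathcal W\},
 \qquad X_v=\pr_{\Lambda(v)}(X).
\]
By Lemma~\ref{lem:points}(b), each projection $\pr_{\Lambda_{\gamma(W)}}$ is one-to-one on $X$. Since $\{v\}\in\mathcal W$, the space $X_v$ is a one-to-one continuous image of $X$. In particular, it is infinite and pseudocompact. Put $Z=X_{v_1}\times\cdots\times X_{v_n}$.

(ii)$\Rightarrow$(i). Let $v=v_k$ and $w=v_l$ be adjacent. No member of $\mathcal W$ contains both, so $\Lambda(v)\cap\Lambda(w)=\emptyset$. Thus $X_v\times X_w$ is a subspace of $\Pi_{\Lambda(v)\cup\Lambda(w)}$. By Lemma~\ref{lem:points}(a) it projects onto every countable face, so it is pseudocompact by Lemma~\ref{lem:pseudocompact}. By the theorem of \cite{KMSZ} quoted in the Introduction, $X_v\times X_w$ carries a JN-sequence. As $X_v\times X_w$ embeds in $Z$, so does $Z$, and (i) follows.

(i)$\Rightarrow$(ii). Suppose that (ii) fails, so that $W=\{v_1,\ldots,v_n\}\in\mathcal W$. By Lemma~\ref{lem:points}(b), the space $X'=\pr_{\Lambda_{\gamma(W)}}(X)$ is flexible. Theorems~\ref{thm:bounded} and~\ref{thm:abstract} show that there is no JN-sequence on $(X')^n$. For each $l$ we have $\Lambda_{\gamma(W)}\subseteq\Lambda(v_l)$, and the projection $X_{v_l}\to X'$ is continuous and one-to-one. Hence $Z$ admits a continuous injection into $(X')^n$. So there is no JN-sequence on $Z$, and (i) fails.
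\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separable}]
Let $Y=\{x_a:a\in\Omega\}$, and identify $x_a$ with $a$. The space $Y$ is zero-dimensional and has cardinality $\cc$. It is separable by Lemma~\ref{lem:points}(c) and pseudocompact by Lemma~\ref{lem:pseudocompact}.

Let $\mu_m(f)\to0$ for all $f\in C_b(Y^n)$. By the Banach--Steinhaus theorem, $R=\sup_m\|\mu_m\|$ is finite. Suppose that $\|\mu_m\|\not\to0$. Passing to a subsequence, we may assume that $\|\mu_m\|>3\varepsilon$ for some $\varepsilon>0$ and all $m$. For $y\in Y$ put
\[
 \theta_m(y)=|\mu_m|\bigl(\{z\in Y^n:y\in\{z_1,\ldots,z_n\}\}\bigr).
\]
Each $\theta_m$ has finite support, and $\sum_y\theta_m(y)\le nR$. After passing to a further subsequence, $(\theta_m)$ converges pointwise to a function $\theta$ with $\sum_y\theta(y)\le nR$. Fix a finite set $F\subseteq Y$ with $\sum_{y\notin F}\theta(y)<\varepsilon$.

We choose indices $m_1<m_2<\cdots$ and pairwise disjoint finite sets $C_k\subseteq Y\setminus F$. Given $C_1,\ldots,C_{k-1}$, put $B_k=C_1\cup\cdots\cup C_{k-1}$ and take $m_k$ so large that $\sum_{y\in B_k}\theta_{m_k}(y)<\varepsilon$. Then let
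\[
 C_k=\{y:\theta_{m_k}(y)>0\}\setminus(F\cup B_k).
\]
A point of $\supp\mu_{m_k}$ outside $(F\cup C_k)^n$ has a coordinate in $B_k$. Therefore
\begin{equation}\label{eq:hump}
 |\mu_{m_k}|\bigl(Y^n\setminus(F\cup C_k)^n\bigr)<\varepsilon\qquad(k\in\N).
\end{equation}

The sets $N_k=\{r:C_k\cap D_r\ne\emptyset\}$ are finite, and each $r$ belongs to only finitely many of them. So the $N_k$ are pairwise disjoint along some infinite set of indices. Split that set into two infinite parts. For at least one part $M$ we have $\bigcup_{k\in M}N_k\notin\mathcal U$, and then
\[
 C=F\cup\bigcup_{k\in M}C_k
\]
is small. Shrinking $M$, we may also assume that, for each $z\in F^n$, the sign of $\mu_{m_k}(\{z\})$ does not depend on $k\in M$. Any two of the sets $(F\cup C_k)^n$ meet exactly in $F^n$. Hence the formula
\[
 g(z)=\sgn\mu_{m_k}(\{z\})\qquad\bigl(k\in M,\ z\in(F\cup C_k)^n\bigr)
\]
defines a function on $S=\bigcup_{k\in M}(F\cup C_k)^n$.

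Choose an injection $\varphi:C\to\N$ which maps $F$ into one interval $I_j$ and maps each $C_k$, $k\in M$, into a single interval. By Lemma~\ref{lem:points}(b), $\varphi$ is the restriction of a coordinate map $\pi:Y\to P_t$. The map $\pi^n$ sends $S$ injectively into the set $Q$ of Lemma~\ref{lem:extension}. By that lemma, $g$ extends to some $f\in C_b(Y^n)$ with $\|f\|_\infty\le1$. Now \eqref{eq:hump} gives
\[
 \mu_{m_k}(f)\ge\|\mu_{m_k}\|-2\varepsilon>\varepsilon\qquad(k\in M),
\]
a contradiction. This proves the first assertion.

In particular, there is no JN-sequence on $Y^n$. By \cite[Corollary 1.4]{KS}, a continuous linear surjection $C_p(Z)\to(c_0)_p$ exists only if $Z$ carries a JN-sequence. So there is no such surjection for $Z=Y^n$.

Finally, let $T:C_p^*(Y^n)\to(c_0)_p$ be continuous and linear, and write $Tf=(\mu_m(f))_m$. By the first assertion, $\|\mu_m\|\to0$. Every element $(c_m)$ of the range of $T$ satisfies $|c_m|\le K\|\mu_m\|$ for some constant $K$. The sequence $(\|\mu_m\|^{1/2}+1/m)_m$ belongs to $c_0$ and satisfies no such estimate. Hence $T$ is not surjective.
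\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ideals}]
By \cite[Corollary 1.4]{KS}, a continuous linear surjection $C_p(X^n)\to E_p$ exists only if $E=c_0$ and $C_p(X^n)$ contains a complemented copy of $(c_0)_p$. This is excluded by Theorem~\ref{thm:main}(i).
\end{proof}

\begin{remark}
By Lemma~\ref{lem:points}(b), countable subsets of $X$ are closed and discrete in $Y$. Thus neither $X$ nor $Y$ is countably compact. We do not know whether ZFC provides an example for Problem~\ref{prob:open} which is countably compact, or one which lies between $\N$ and $\beta\N$.
\end{remark}

\end{document}
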